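\documentclass[aps,prb,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Critical exponents of four-dimensional random-field Ising systems
in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-temperature transition of the four-dimensional Gaussian
random-field Ising model is treated analytically. Its numerical
exponents come from finite periodic samples. It is proved that such
samples bound the infinite system: their mean ground-state energy per
spin never exceeds the infinite-volume value, and the difference is
controlled by the domain-wall stiffness. As a consequence, a stiffness
exponent $\theta<2$, at the critical point and in zero field, implies
that the infinite system has neither a magnetization jump nor a latent
heat. With the published finite-size power laws as input, its exponents
obey $\beta\ge0.154(2)$, $4.6\le\delta\le11.2(1)$ and
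$\alpha\le0.12(1)$, and the two-exponent value of $\delta$ is excluded.
The inequalities between finite and infinite systems are unconditional.
The exponent bounds assume the power laws, and the precision of the
numerical estimates is not improved.
\end{abstract}

\maketitle

\section{Introduction}

The random-field Ising magnet (RFIM) is ordered at weak disorder in
three or more dimensions \cite{imbrie,bk,dz}. No comparable rigorous
knowledge exists about the transition at which this order is lost. The
scaling theory \cite{villain,bray,fisher} describes it as continuous,
with an energy scale $L^\theta$ at length $L$. Since the magnetization
exponent is very small, a discontinuity has also been discussed
\cite{sourlas}.

In four dimensions, Hartmann \cite{hartmann} obtained the exponents from
ground states of periodic samples. He found a specific heat diverging
logarithmically or slightly faster, and support for the two-exponent
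relation $\overline\gamma=2\gamma$ \cite{ss}. Middleton \cite{middleton}
measured the domain-wall stiffness and found $\theta\approx1.8$. The most
precise values are those of Fytas {\em et al.} \cite{fytas16,fytas17},
\begin{equation}
\begin{array}{ll}
h_c=4.17749(4), & \nu=0.872(6),\\
\eta=0.1930(13), & 2\eta-\overline\eta=0.0322(24),\\
\alpha=0.12(1), & \theta=2+\eta-\overline\eta=1.839(3).
\end{array}
\label{eq:data}
\end{equation}
They indicate three independent exponents, as does the functional
renormalization group \cite{tarjus}.

These simulations describe windows of parameters that shrink to the
critical point as $L$ grows. It is assumed that the same exponents govern
the infinite system at a fixed distance from that point, and this is not
automatic. The elementary bound on the finite-size error of the energy
per spin is of order $1/L$, while the singular part is of order
$L^{\theta-4}\approx L^{-2.16}$. Rigorous arguments of Imry--Ma type
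\cite{imryma,aw,ap} use fixed spins on a closed surface, which is not the
simulated geometry. The Griffiths and Simon--Lieb inequalities of the
pure ferromagnet are not available.

The Hamiltonian considered here is
\begin{equation}
{\cal H}=-J\sum_{\langle i,j\rangle}S_iS_j-\sum_i(h\epsilon_i+H)S_i ,
\end{equation}
with $S_i=\pm1$, $J>0$ and independent standard Gaussian variables
$\epsilon_i$, on the four-dimensional hypercubic lattice at $T=0$.

The main results are as follows. Periodic samples give one-sided bounds
on the infinite system at every point of the phase diagram. Therefore the
finite-size error has to be controlled at only one point, $h=h_c$ and
$H=0$, where the stiffness does this. The condition $\theta<2$ alone then
forces a continuous transition. If the finite-size growth of the
susceptibility and of the specific heat is added, the thermodynamic
exponents $\alpha$, $\beta$ and $\delta$ are bounded by exactly their
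finite-size values. To my knowledge, such a transfer has not been proved
before for this model. It does not make the numbers in
Eq.~(\ref{eq:data}) more precise, and it does not prove the finite-size
power laws themselves.

The next section fixes the notation and supplies three lemmas. The
theorems and their proofs follow. In the last section the published
exponents are inserted and the limits of the results are stated.

\section{Methods}

For a finite graph with site fields $f=(f_i)$, let
\begin{equation}
G(f)=\max_S\Big\{JB(S)+\sum_if_iS_i\Big\},
\end{equation}
where $B(S)=\sum_{\langle i,j\rangle}S_iS_j$. Thus $-G$ is the
ground-state energy. For a periodic sample of side $L=4,8,16,\ldots$ with
$f_i=h\epsilon_i+H$, set
\begin{equation}
g_L(J,H)=L^{-4}[G]_h ,\qquad g=\lim_{L\to\infty}g_L ,
\end{equation}
where $[\ldots]_h$ is the disorder average. The limit exists because
cutting a sample into blocks changes $G$ only by surface terms. Both
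$g_L$ and $g$ are convex in $(J,H)$ and even in $H$.

Only the ratios of $J$, $h$ and $H$ matter for the ground state, so $h$
is kept fixed and the transition is crossed by varying $J$. The
magnetization, susceptibility, bond correlation and specific heat are
\begin{equation}
\begin{array}{ll}
m_L=\partial_Hg_L, & \chi_L=\partial_H^2g_L,\\[2pt]
b_L=\partial_Jg_L, & C_L=\partial_J^2g_L .
\end{array}
\end{equation}
At $H=0$, $C_L$ is $h/J$ times the quantity of Ref.~\onlinecite{hartmann}.
In infinite volume, $m$ and $b$ denote the right derivatives of $g$ in
$H$ and $J$, with $b$ taken at $H=0$. By convexity they are the limits of
$m_L$ and $b_L$ wherever $g$ is differentiable. The spontaneous
magnetization is $m^*(J)=m(J,0)$, and a latent heat is a jump of $b$.

The stiffness is that of Middleton and Fisher \cite{mf}, up to a factor
of two. Take a slab that is periodic in three directions and bounded by
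two layers of fixed spins at distance $L/2$. At $H=0$, let
\begin{equation}
\Sigma=G_{++}+G_{--}-G_{+-}-G_{-+},
\end{equation}
where the subscripts give the signs of the two layers. Each transverse
side is $L$ or $2L$, which gives four shapes. The largest of the four
averages $[\Sigma]_h$ is denoted by $\Sigma_L$.

Let $S\vee S'$ and $S\wedge S'$ be the sitewise maximum and minimum.
Inspection of a single bond gives
\begin{equation}
B(S\vee S')+B(S\wedge S')\ge B(S)+B(S').
\label{eq:super}
\end{equation}
The first lemma collects two standard consequences \cite{topkis}.

\medskip
{\bf Lemma 1.} {\em (a) If $S$ and $S'$ are ground states, so is
$S\vee S'$. (b) For any fields $f$ and nonnegative fields $p$, $q$,}
\begin{equation}
G(f+p+q)+G(f)\ge G(f+p)+G(f+q).
\label{eq:incr}
\end{equation}

{\em Proof.} One has $S\vee S'+S\wedge S'=S+S'$. With
Eq.~(\ref{eq:super}) this gives (a). For (b), let $S$ and $S'$ be optimal
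for $f+p$ and $f+q$. Use $S\vee S'$ as a trial state for $f+p+q$, and
$S\wedge S'$ as a trial state for $f$.

\medskip
The second lemma bounds a change of the coupling by a uniform field.

\medskip
{\bf Lemma 2.} {\em For $|t|<J$,}
\begin{align}
m(J+t,H)&\le m(J,H+8|t|),\label{eq:tH}\\
b(J+|t|)-b(J-|t|)&\le16\,m(J,8|t|).\label{eq:tb}
\end{align}

{\em Proof.} On a periodic sample, let $S$ and $S'$ be the ground states
for $(J_1,H_1)$ and $(J_2,H_2)$, where $H_2-H_1\ge8|J_2-J_1|$. They are
almost surely unique. Let $U$ be the set where $S_i>S_i'$. Replace $S$ by
$S\wedge S'$ and $S'$ by $S\vee S'$. By Eq.~(\ref{eq:super}), the sum of
the two energies decreases by at least
\[
(J_2-J_1)\{B(S\vee S')-B(S')\}+2(H_2-H_1)|U| .
\]
Flipping $U$ changes $B$ by at most $16|U|$, so this is nonnegative.
Uniqueness forces $U$ to be empty. This proves Eq.~(\ref{eq:tH}) at
finite $L$.

In particular, the ground states for $(J\pm t,0)$ both lie between those
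for $(J,-8|t|)$ and $(J,8|t|)$. The latter two differ on a mean fraction
$m_L(J,8|t|)$ of the sites. This proves Eq.~(\ref{eq:tb}) at finite $L$.
Both inequalities pass to the limit at points of differentiability. They
extend to all points by monotonicity and the right continuity of $m$.

\medskip
The third lemma uses the Gaussian distribution. The sample mean of the
random fields has standard deviation
\begin{equation}
s_L=h/L^2 .
\end{equation}

{\bf Lemma 3.} {\em For every $J$,}
\begin{multline}
g_L(J,s_L/4)-g_L(J,0)\\
\le\frac{\sqrt e}{16}\,\{g_L(J,s_L)-g_L(J,0)\}.
\label{eq:quad}
\end{multline}

{\em Proof.} Write $s=s_L$. The sample mean is independent of the
deviations from it. Hence $g_L$ is the convolution, in $H$, of an even
convex function with the Gaussian density $\varphi_s$ of width $s$. The
second derivative of that function is a symmetric positive measure
$\rho$, so
\begin{align}
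\chi_L(H)&=\int\varphi_s(H-w)\,\rho(dw)\nonumber\\
&=e^{-H^2/2s^2}\int\varphi_s(w)\cosh(Hw/s^2)\,\rho(dw).
\end{align}
The last integral increases with $|H|$. Therefore
$\chi_L(H/4)\le\sqrt e\,\chi_L(H)$ for $0\le H\le s$. Inserting this into
\[
g_L(J,H)-g_L(J,0)=H^2\int_0^1(1-z)\chi_L(zH)\,dz
\]
at $H=s/4$, and comparing with $H=s$, gives the claim.

\section{Results}

We begin with the sign of the finite-size error.

\medskip
{\bf Theorem 1.} {\em For all $J$, $h$, $H$ and $L$,}
\begin{equation}
g_L\ge g_{2L}\ge g .
\label{eq:cover}
\end{equation}

{\em Proof.} Divide the sites of the sample of side $2L$ into classes of
sixteen, according to their coordinates modulo $L$.

Suppose that two disjoint groups of sites carry the common values $X$
and $Y$ of the field. Let these be independent, identically distributed,
and independent of all other fields. Hold the other fields fixed and
write $G=\phi(X,Y)$. Equation~(\ref{eq:incr}) gives
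\[
\phi(x,y)+\phi(y,x)\le\phi(x,x)+\phi(y,y).
\]
Hence the average of $\phi(X,Y)$ is at most that of $\phi(X,X)$. In other
words, merging two groups cannot decrease $[G]_h$.

Start from single sites and merge until each class is one group. The
fields then have period $L$, and within one period they are independent.
By Lemma 1(a) there is a largest ground state. It is invariant under
every translation that preserves the fields, so it also has period $L$.
Its energy is therefore sixteen times the ground-state energy of the
sample of side $L$. This proves $g_{2L}\le g_L$, and iteration gives
$g\le g_{2L}$.

\medskip
The merging step is Lorentz's rearrangement inequality \cite{lorentz}.
The last step is a zero-temperature case of Ruozzi's inequality for graph
covers \cite{ruozzi}. The proof holds for any integrable distribution of
the fields.

Next, the size of the error in zero field is bounded. Write
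\begin{equation}
\Delta_L=g_L(J,0)-g(J,0).
\end{equation}

{\bf Theorem 2.} {\em For all $J$, $h$ and $L$,}
\begin{equation}
g_L(J,0)-g_{2L}(J,0)\le8\,\Sigma_L/L^4 ,
\label{eq:gap}
\end{equation}
{\em and hence}
\begin{equation}
0\le\Delta_L\le8\sum_{k\ge0}\Sigma_{2^kL}/(2^kL)^4 .
\label{eq:Delta}
\end{equation}

{\em Proof.} The four sides are doubled one at a time. In the direction
being doubled, regard the sample as a ring of $n$ blocks of length $L/2$,
with $n=2$ before and $n=4$ after the doubling. Each block consists of
one seam layer and the $L/2-1$ layers following it.

Let $V_j(\sigma)$ be the field and bond terms within seam $j$, whose
spins are $\sigma$. Let $K_j(\sigma,\sigma')$ be the maximum over the
layers between seams $j$ and $j+1$, including the bonds to these seams.
Then
\[
G=\max_{\sigma_1,\ldots,\sigma_n}\sum_{j=1}^n
\{V_j(\sigma_j)+K_j(\sigma_j,\sigma_{j+1})\},
\]
with indices modulo $n$. All the functions $V_j$ and $K_j$ are
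independent. Decompose
\[
K_j(\sigma,\sigma')=K_j(\sigma,-)+K_j(-,\sigma')-K_j(-,-)
+R_j(\sigma,\sigma').
\]
The seam spins act as fields on the adjacent layers. By
Eq.~(\ref{eq:incr}), $R_j$ is therefore increasing in each argument. It
vanishes if either seam is entirely negative. Thus
$0\le R_j\le R_j(+,+)$, and $R_j(+,+)$ is the stiffness $\Sigma$ of block
$j$.

Without the terms $R_j$, the maximization separates into the quantities
\[
Y_j=\max_\sigma\{K_{j-1}(-,\sigma)+V_j(\sigma)+K_j(\sigma,-)\}-K_j(-,-).
\]
For both $n=2$ and $n=4$, the functions $K_{j-1}$, $V_j$ and $K_j$ are
independent. So $Y=[Y_j]_h$ is the same in both cases, and
\[
Y\le[G]_h/n\le Y+\Sigma_L .
\]
A block contains at least $L^4/2$ sites. One doubling thus lowers $[G]_h$
per site by at most $2\Sigma_L/L^4$. Four doublings give
Eq.~(\ref{eq:gap}). Summation over $L,2L,4L,\ldots$ and Theorem 1 give
Eq.~(\ref{eq:Delta}).

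\medskip
Theorem 1 is needed because Eq.~(\ref{eq:Delta}) holds at only one value
of the parameters. It carries that information to all others: for any
$J'$ and $H$,
\begin{equation}
g(J',H)-g(J,0)\le g_L(J',H)-g_L(J,0)+\Delta_L .
\label{eq:key}
\end{equation}

From here on, $c$ and $c'$ denote positive constants that do not depend
on $L$, $t$ or $H$.

\medskip
{\bf Theorem 3.} {\em (a) For all $J$ and $h>0$,}
\begin{equation}
m^*(J)\le\frac{66}{h}\,\limsup_{L\to\infty}\frac{\Sigma_L}{L^2}.
\label{eq:IM}
\end{equation}
{\em (b) Suppose that at some $(J,h)$}
\begin{equation}
\Sigma_L\le AL^\theta\quad\text{\em for all }L,\qquad1\le\theta<2 .
\label{eq:hyp}
\end{equation}
{\em Then, for small $|t|$ and small $H\ge0$,}
\begin{align}
m(J+t,H)&\le c\,(H+|t|)^{(2-\theta)/2},\label{eq:m3}\\
|b(J+t)-b(J)|&\le c\,|t|^{(2-\theta)/2}.\label{eq:b3}
\end{align}
{\em In particular, the magnetization is continuous and vanishes at
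$(J,0)$, and there is no latent heat.}

{\em Proof.} Let $a_L=g_L(J,s_L)-g_L(J,0)$, and note that
$s_{2L}=s_L/4$. Apply Theorem 1 at $H=s_L/4$, Eq.~(\ref{eq:gap}) at
$H=0$, and then Lemma 3. The result is
\begin{equation}
a_{2L}\le\frac{\sqrt e}{16}\,a_L+\frac{8\Sigma_L}{L^4}.
\label{eq:rec}
\end{equation}
By Eq.~(\ref{eq:key}),
\begin{equation}
g(J,s_L)-g(J,0)\le a_L+\Delta_L .
\label{eq:aD}
\end{equation}

(a) Let $\kappa=\limsup\Sigma_L/L^2$, which may be assumed finite.
Multiplying Eq.~(\ref{eq:rec}) by $(2L)^2$ gives
\[
\limsup L^2a_L\le\frac{32\kappa}{1-\sqrt e/4}\le55\kappa .
\]
Equation~(\ref{eq:Delta}) gives $\limsup L^2\Delta_L\le32\kappa/3$. By
convexity, the left side of Eq.~(\ref{eq:aD}) is at least $m^*h/L^2$.
This proves Eq.~(\ref{eq:IM}).

(b) Since $\sqrt e/16<1/8\le2^{\theta-4}$, Eq.~(\ref{eq:rec}) shows that
$a_LL^{4-\theta}$ is bounded. By Eq.~(\ref{eq:Delta}), so is
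$\Delta_LL^{4-\theta}$. Given a small $H>0$, choose $L$ with
$s_L/4<2H\le s_L$. Convexity and Eq.~(\ref{eq:aD}) yield
\[
m(J,H)\le\frac{g(J,2H)-g(J,0)}{H}\le cL^{\theta-2}
\le c'H^{(2-\theta)/2}.
\]
Lemma 2 now gives Eqs.~(\ref{eq:m3}) and (\ref{eq:b3}).

\medskip
Part (a) is an Imry--Ma inequality for the geometry used in simulations.
A jump of the magnetization cannot be hidden by the periodic boundaries:
it requires a stiffness of order at least $L^2$ along a sequence of
sizes.

Sharper exponents follow if the growth of $\chi_L$ and $C_L$ is also
known. Set
\begin{equation}
D=4-\theta,\qquad x=\frac{D-u}{2},\qquad y=\frac{D+u}{2}.
\end{equation}
Here $u$, and $v$ below, play the roles of the finite-size exponents
$\gamma/\nu$ and $\alpha/\nu$.

\medskip
{\bf Theorem 4.} {\em Assume Eq.~(\ref{eq:hyp}). Suppose that, for some
$0\le u,v<D$ and all $L$,}
\begin{equation}
\begin{array}{ll}
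\chi_L(J,H)\le AL^u & \text{\em for }|H|\le L^{-y},\\[2pt]
C_L(J+t,0)\le AL^v & \text{\em for }|t|\le L^{-(D+v)/2}.
\end{array}
\label{eq:hyp2}
\end{equation}
{\em Then, for small $|t|$ and small $H>0$,}
\begin{align}
m(J,H)&\le c\,H^{(D-u)/(D+u)},\label{eq:del}\\
|b(J+t)-b(J)|&\le c\,|t|^{1-2v/(D+v)},\label{eq:alp}\\
m^*(J+t)&\le c\,|t|^{(D-u)/(D+v)}.\label{eq:bet}
\end{align}

{\em Proof.} Define
\[
\Phi(t,H)=g(J+t,H)-g(J,0)-b(J)\,t .
\]
This function is convex, and $\Phi(t,H)\ge\Phi(t,0)\ge0$. By
Eq.~(\ref{eq:Delta}), $\Delta_L\le cL^{-D}$. Within the windows of
Eq.~(\ref{eq:hyp2}), Eq.~(\ref{eq:key}) gives
\begin{align}
\Phi(0,H)&\le\Delta_L+\tfrac12AL^uH^2,\\
\Phi(t,0)+\Phi(-t,0)&\le2\Delta_L+AL^vt^2 .
\label{eq:second}
\end{align}
In the second line the unknown linear terms have cancelled. In each line,
take the largest $L$ whose window contains the given $H$ or $t$. Then
\[
\Phi(0,H)\le c|H|^q,\qquad\Phi(t,0)\le c|t|^p,
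\]
with $q=2D/(D+u)$ and $p=2D/(D+v)$.

By convexity, $m(J,H)\le\Phi(0,2H)/H$ and
$|b(J+t)-b(J)|\le\Phi(2t,0)/|t|$. These are Eqs.~(\ref{eq:del}) and
(\ref{eq:alp}). Convexity also gives
\[
m^*(J+t)\,H\le\Phi(t,H)\le\tfrac12\Phi(2t,0)+\tfrac12\Phi(0,2H).
\]
The choice $H=|t|^{p/q}$ yields $m^*(J+t)\le c|t|^{p-p/q}$, which is
Eq.~(\ref{eq:bet}).

\medskip
If the peak of $C_L$ grows only like $\ln L$, as preferred in
Ref.~\onlinecite{hartmann}, then $L^v$ may be replaced by $\ln L$ in
Eq.~(\ref{eq:second}). This gives
$|b(J+t)-b(J)|\le c|t|\ln(1/|t|)$.

Finally, a bound in the opposite direction is derived. Let $m_r^\pm(H)$
be the mean central spin of the box $\Lambda_r=\{-r,\ldots,r\}^4$ with
all surrounding spins fixed to $\pm1$, and let
\begin{equation}
w_r=\int_{-\infty}^{\infty}\{m_r^+(H)-m_r^-(H)\}\,dH .
\end{equation}
Integrals of this kind represent surface tensions, as shown by Aizenman
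and Peled \cite{ap}.

\medskip
{\bf Theorem 5.} {\em Suppose that $0<x<1$ and
$m_L(J,L^{-y})\ge cL^{-x}$ for all $L$. Then, for small $H>0$,}
\begin{equation}
m(J,H)\ge c'H^{x/(1-x)} .
\label{eq:low}
\end{equation}
{\em If also $w_r\le Ar^{-D}$ for all $r\ge1$, then
$m(J,H)\ge c'H^{x/y}$. This matches Eq.~(\ref{eq:del}).}

{\em Proof.} Ground states increase with the boundary spins. So for
$r=L/4$, both $m_L$ and $m$ lie between $m_r^-$ and $m_r^+$ for almost
every $H$. Both are increasing in $H$. Averaging over the interval from
$H_0=L^{-y}$ to $H>H_0$ gives
\[
m(J,H)\ge m_L(J,H_0)-\frac{w_r}{H-H_0}.
\]
Hence
\begin{equation}
m(J,H)\ge\tfrac c2L^{-x}\quad\text{for }H>L^{-y}+\tfrac2c\,w_{L/4}L^x .
\label{eq:step}
\end{equation}

To bound $w_r$, let $G^\pm$ belong to $\Lambda_r$ with the two boundary
conditions. As $H\to\pm\infty$, the difference $G^+-G^-$ tends to
$\pm16J(2r+1)^3$. Its derivative is $\sum_i(S_i^+-S_i^-)$. The box of
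radius $2r$ around any site of $\Lambda_r$ contains $\Lambda_r$. Thus
each $[S_i^+-S_i^-]_h$ is at least $m_{2r}^+-m_{2r}^-$, and integration
over $H$ gives
\[
w_{2r}\le\frac{32J}{2r+1}.
\]

Since $y=D-x>1-x$, the threshold in Eq.~(\ref{eq:step}) is at most of
order $L^{x-1}$. Under the additional assumption it is of order
$L^{x-D}=L^{-y}$. Taking the smallest admissible $L$ for given $H$ proves
both claims.

\section{Discussion}

Define the exponents of the infinite system at the critical point by
\begin{equation}
\begin{array}{c}
m^*\sim t^{\beta_\infty},\qquad m\sim H^{1/\delta_\infty},\\[2pt]
|b(J+t)-b(J)|\sim|t|^{1-\alpha_\infty}.
\end{array}
\end{equation}
The theorems bound these exponents whenever they exist. The inequalities
for the functions themselves hold in any case.

With the stiffness exponent as the only input, Theorem 3 gives a
continuous transition with
\begin{equation}
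\beta_\infty,\ \ 1/\delta_\infty,\ \ 1-\alpha_\infty
\ \ge\ \frac{2-\theta}{2}\approx0.08 .
\label{eq:only}
\end{equation}
The direct measurement \cite{middleton} and the values obtained from
$\eta$ and $\overline\eta$ \cite{hartmann,fytas16} all have $\theta<2$.

Next, the values $D=2.161(3)$, $u=2-\eta=1.807(1)$ and $v=0.14(1)$ from
Eq.~(\ref{eq:data}) are inserted into Theorems 4 and 5. This yields
\begin{equation}
\begin{array}{c}
\beta_\infty\ge0.154(2),\qquad\alpha_\infty\le0.12(1),\\[2pt]
4.6\le\delta_\infty\le11.2(1).
\end{array}
\end{equation}
The errors are those of the input. Since $\delta_\infty>1$, the ratio
$m/H$ of the infinite system diverges as $H\to0$. If the box quantity
$w_r$ also scales with $\theta$, then $\delta_\infty=11.2(1)$. I know of
no measurement of $w_r$.

No scaling relation was used in the proofs. If the relations tested in
Ref.~\onlinecite{hartmann} hold for the finite-size exponents, then
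$D+v=2/\nu$ and $D-u=2\beta/\nu$. Theorem 4 then reads
\begin{equation}
\alpha_\infty\le\alpha,\qquad\beta_\infty\ge\beta,\qquad
\delta_\infty\le1+\gamma/\beta .
\end{equation}
So nothing is lost in the transfer, and all three bounds are expected to
be attained.

The results also bear on the number of independent exponents. The
two-exponent scenario has $u=\theta$, and it predicts
$\delta_\infty=2/(2-\theta)=12.4$. This is the extreme value allowed by
Eq.~(\ref{eq:only}). The bound (\ref{eq:del}) is strictly stronger
exactly when $u<\theta$. Hence the gap $\theta-u=0.032(2)$ found on
periodic samples \cite{fytas16} excludes the two-exponent equation of
state in infinite volume.

Three limitations remain. First, Eqs.~(\ref{eq:hyp}) and
(\ref{eq:hyp2}) and the hypothesis of Theorem 5 are assumptions. They
extend the observed power laws to all sizes, to four slab shapes and to
the scaling window in $H$. An unconditional proof of continuity is
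therefore not obtained. Second, the bounds on $\alpha_\infty$ and
$\beta_\infty$ are one-sided. Third, the most precise numerical values
are still those of Refs.~\onlinecite{fytas16,fytas17}.

In summary, periodic ground states rigorously bound the infinite
four-dimensional RFIM. The continuity of its transition follows from a
single zero-field property, $\Sigma_L=o(L^2)$ at the critical point. The
finite-size exponents, if they describe all sizes, limit how singular the
infinite system can be.

\end{document}
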